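\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lt}{lt}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}

\title[Diagonal conjugacy classes]{Diagonal conjugacy classes of closed subgroups of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

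\begin{document}

\begin{abstract}
Let $\Sigma$ be an orientable infinite-type surface, $\Gamma$ an uncountable closed normal subgroup of $\Map(\Sigma)$, and $n\geq1$. For the diagonal conjugacy action of $\Gamma$ on $\Gamma^n$ we show that:
\begin{enumerate}
\item every orbit is meager,
\item some orbit is somewhere dense if and only if $\Sigma$ has at most two maximal ends and $\Gamma$ displaces every finite-type subsurface,
\item some orbit is dense if and only if, in addition, $\Gamma$ is the closure of the group of mapping classes supported away from the maximal ends.
\end{enumerate}
The case $\Gamma=\Map(\Sigma)$, $n=1$ is the main theorem of Hern\'andez Hern\'andez, Hru\v{s}\'ak, Morales, Randecker, Sedano and Valdez. We also determine the closures of all somewhere dense orbits. Statement (1) holds for every closed subgroup with enough partial pseudo-Anosov maps around a single end. It fails for general uncountable closed subgroups: every big mapping class group contains one with ample generics.
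\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected orientable surface of infinite type without boundary, and let $\Map(\Sigma)$ be the Polish group of isotopy classes of its orientation-preserving homeomorphisms. Hern\'andez Hern\'andez, Hru\v{s}\'ak, Morales, Randecker, Sedano and Valdez~\cite{H} proved that its conjugacy classes are meager, and determined when one of them is dense or somewhere dense. Lanier and Vlamis~\cite{LV1} independently characterized the dense case and excluded comeager classes. They later determined when an open subgroup of finite index has a dense class~\cite{LV2}. For other closed subgroups, \cite{H} proves meagerness and gives obstructions to density, provided that the subgroup contains a non-trivial power of every Dehn twist. That article closes by asking what happens without Dehn twists, and what happens for tuples.

Our main result extends all three parts of the theorem of~\cite{H} to closed normal subgroups and to tuples of any length. A \emph{diagonal class} of $\Gamma^n$ is an orbit of $\Gamma$ acting by simultaneous conjugation. We call $\Gamma$ \emph{displacing} if every finite-type subsurface can be moved off itself by an element of $\Gamma$. Let $\Map^0(\Sigma)$ be the closure of the group of mapping classes which are the identity near every maximal end, in the sense of Mann and Rafi~\cite{MR}.

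\begin{theorem}\label{thm:main}
Let $\Gamma$ be an uncountable closed normal subgroup of $\Map(\Sigma)$ and let $n\geq1$.
\begin{enumerate}
\item All diagonal classes of $\Gamma^n$ are meager.
\item $\Gamma^n$ has a somewhere dense diagonal class if and only if $\Sigma$ has at most two maximal ends and $\Gamma$ is displacing.
\item $\Gamma^n$ has a dense diagonal class if and only if the conditions in \textup{(2)} hold and $\Gamma=\Map^0(\Sigma)$.
\end{enumerate}
\end{theorem}

We can also say exactly where a class can be dense. To our knowledge, this is new even for $\Gamma=\Map(\Sigma)$ and $n=1$. Let $\Gamma^+$ be the subgroup of $\Gamma$ which fixes each maximal end.

\begin{theorem}[Closures of somewhere dense classes]\label{thm:closures}
Under the conditions of Theorem~\ref{thm:main}\textup{(2)}, the group $\Map^0(\Sigma)$ is open in $\Map(\Sigma)$ and contained in $\Gamma$. It equals $\Map(\Sigma)$ exactly when there is only one maximal end. The closures of the somewhere dense diagonal classes of $\Gamma^n$ are precisely the sets $\bigcup_{g\in\Gamma}gCg^{-1}$, where $C$ is a coset of $\Map^0(\Sigma)^n$ in $(\Gamma^+)^n$.
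\end{theorem}

Taking $\Gamma=\Map(\Sigma)$ answers the last question of~\cite{H}.

\begin{corollary}
For every $n\geq1$, $\Map(\Sigma)^n$ has a dense (respectively, somewhere dense) diagonal class if and only if $\Map(\Sigma)$ is displacing and $\Sigma$ has exactly one (respectively, at most two) maximal ends.
\end{corollary}

\begin{remark}
A countable closed subgroup is discrete, so its conjugacy classes are open. Thus the three questions are settled for all closed normal subgroups. In particular, if such a subgroup is neither countable nor open, then all its conjugacy classes are nowhere dense. An example is the Torelli group of a surface of infinite genus. It contains no non-trivial power of a non-separating twist, so it is not covered by~\cite{H}.
\end{remark}

Meagerness needs much less than normality. We call a closed subgroup \emph{thick} if there is an end whose neighbourhoods are exhausted by supports of partial pseudo-Anosov maps in the subgroup; see Definition~\ref{def:thick}. The groups of Theorem~\ref{thm:main} are thick, and so are the groups with Dehn twists treated in~\cite{H}.

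\begin{theorem}\label{thm:thick}
Let $\Gamma$ be a thick closed subgroup of $\Map(\Sigma)$. Then all conjugacy classes of $\Gamma$ are meager. If $\Gamma$ is not displacing, they are all nowhere dense.
\end{theorem}

One would like to replace ``thick'' by ``uncountable''. This is impossible on every surface. Recall that a Polish group $H$ has \emph{ample generics} if $H^n$ has a comeager diagonal class for every $n$.

\begin{theorem}\label{thm:ample}
For every infinite-type surface $\Sigma$, the group $\Map(\Sigma)$ has an uncountable closed subgroup with ample generics. This subgroup contains no non-trivial compactly supported mapping class.
\end{theorem}

Hence the first question of~\cite{H} has a negative answer, even when discrete subgroups are excluded.

\textbf{Technology}. We perturb a given mapping class near all thick ends at once, so that it has very large subsurface projections there. The subsurfaces involved act as barriers: a curve which intersects its own image few times can be pushed off each barrier by a power of the map. Comparing barriers of two different strengths shows that certain conjugating elements must displace a prescribed subsurface (Proposition~\ref{prop:key}). All our negative results come from this statement. Subsurface projections were applied to non-displaceable subsurfaces in~\cite{MR,HQR,LV1}; our barriers may well be displaceable.

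For the positive results we verify joint embedding, as in~\cite{KR,H,LV1}. With one maximal end, the argument is essentially that of~\cite{H,LV1}. With two maximal ends, we use a flux homomorphism with values in a Grothendieck group of surfaces. It is modelled on the integer-valued fluxes of~\cite{APV,MR,LV2}, and it needs no tameness assumption on the ends. The group $\Map^0(\Sigma)$ appears in~\cite{LV2}, where a dense class is found in it in the finite-index case.

\textbf{Ample generics and ordered structures}. The group in Theorem~\ref{thm:ample} is a closed subgroup of $\Aut(\Q,<)$. The latter has a comeager conjugacy class~\cite{Tr}, but its diagonal classes of pairs are meager, by a result of Hodkinson (see~\cite{Sl}). Kwiatkowska and Malicki~\cite{KM} asked whether the automorphism group of an ordered Fra\"iss\'e limit can have ample generics. Our example shows that it can, in a countably infinite signature. We do not address their question about extremely amenable groups.

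\textbf{Structure of this article}. Section~\ref{sec:background} fixes conventions and proves two lemmas on projections. Section~\ref{sec:meager} constructs the barriers and proves meagerness. Section~\ref{sec:dense} produces dense orbits in cosets of $\Map^0(\Sigma)^n$. Section~\ref{sec:nowhere} gives the obstructions to density and completes the proofs of Theorems~\ref{thm:main}, \ref{thm:closures} and~\ref{thm:thick}. Section~\ref{sec:ample} proves Theorem~\ref{thm:ample} and lists two questions.

\section{Background}\label{sec:background}

\subsection{Infinite-type surfaces}
Let $E$ be the space of ends of $\Sigma$. A \emph{puncture} is an isolated planar end. The remaining ends form a non-empty compact set $E'$. We give $\Sigma$ a complete hyperbolic metric by gluing pairs of pants with cusps and cuffs of length $1$. A \emph{curve} is a simple closed geodesic, and a \emph{multicurve} is a finite non-empty set of disjoint curves. We write $i(\cdot,\cdot)$ for the number of transverse intersection points.

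A \emph{domain} is a component $W$ of the complement of a multicurve. Its frontier is a multicurve $\partial W$, and $W^*\subset E$ is the clopen set of ends of which $W$ is a neighbourhood. A set of curves \emph{cuts} $W$ if one of its members meets the open set $W$. Two domains \emph{overlap} if each is cut by the frontier of the other. Overlapping domains intersect.

A \emph{half} is a domain bounded by one separating curve. It is a half \emph{around} $x$ if $x$ is one of its ends. A \emph{core} is a finite-type domain $T$ such that all components of $\Sigma\setminus\overline T$ are halves of infinite type. We call these the \emph{complementary halves} of $T$. The surface is exhausted by an increasing sequence of cores, and their complementary halves around $x\in E'$ form a neighbourhood basis of $x$.

\subsection{Big mapping class groups}
From now on $G=\Map(\Sigma)$ and $G^0=\Map^0(\Sigma)$. The group $G$ acts on $E$. It also acts, with open stabilizers, on the countable sets of curves and of domains, preserving inclusion, disjointness and cutting.

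Let $G_W$ be the group of classes \emph{supported} on a domain $W$, that is, having a representative which is the identity outside $W$. For a core $T$, let $V_T$ be the group of classes having a representative which is the identity on $\overline T$. The groups $V_T$ are open and form a neighbourhood basis of the identity. Elements of $V_T$ preserve each complementary half of $T$.

Let $A,A'$ be halves whose closures are disjoint and lie in a half $D$, and let $\theta\colon\overline A\to\overline{A'}$ be an orientation-preserving homeomorphism. Some element of $G_D$ restricts to $\theta$ on $A$ and to $\theta^{-1}$ on $A'$, and fixes all other ends. To construct it, join $\partial A$ to $\partial A'$ by an arc in $D$ and interpolate on the resulting pair of pants. We call it a \emph{swap}.

In the preorder of~\cite{MR}, $y\preccurlyeq x$ means that $x$ lies in the closure of the orbit $Gy$. Therefore the set $\M$ of maximal ends is the union of the \emph{minimal sets}, that is, of the minimal non-empty closed $G$-invariant subsets of $E$.

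\subsection{Subsurface projections}
We only project to finite-type domains $Z$ of complexity at least $2$. If a finite set of curves $A$ cuts $Z$, the components of $a\cap Z$, for $a\in A$, give a set $\pi_Z(A)$ of vertices of the arc and curve graph of $Z$. If $A$ and $B$ both cut $Z$, let $d_Z(A,B)$ be the diameter of $\pi_Z(A)\cup\pi_Z(B)$. This is $G$-equivariant and satisfies the triangle inequality. We use two facts; see~\cite[Lemma 2.1 and Proposition 4.6]{MM1} and~\cite[Lemma 2.2]{MM2}.
\begin{itemize}
\item[(P1)] There is a non-decreasing function $\rho$, independent of $Z$ and with $\rho(0)=1$, such that two vertices which cross at most $N$ times are at distance at most $\rho(N)$.
\item[(P2)] If $\varphi$ preserves $Z$ and is pseudo-Anosov on $Z$, then $d_Z(A,\varphi^mB)\to\infty$ as $|m|\to\infty$.
\end{itemize}
Put $\kappa=\rho(2)+2$. Part (2) of the next lemma is Behrstock's inequality~\cite{Be}, and the proof is a variant of Leininger's (see~\cite{Ma}).

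\begin{lemma}\label{lem:behrstock}
Let $A$ be a multicurve which cuts $Z$.
\begin{enumerate}
\item If a multicurve $B$ cuts $Z$ and $d_Z(A,B)>\kappa$, then $i(A,\partial Z)<i(A,B)$.
\item If $W$ overlaps $Z$ and $d_Z(A,\partial W)>\kappa$, then $A$ cuts $W$ and $d_W(A,\partial Z)\leq\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets $\pi_Z(A)$ and $\pi_Z(B)$ have diameter at most $1$. By (P1), each of the $c\geq1$ components of $A\cap Z$ therefore crosses $B$ at least three times. So $i(A,\partial Z)\leq 2c<3c\leq i(A,B)$.

(2) By (1), $i(A,\partial W)>i(A,\partial Z)\geq0$, so $A$ cuts $W$. If $d_W(A,\partial Z)>\kappa$, then (1) would give the opposite inequality as well.
\end{proof}

The following local-to-global principle is standard; compare~\cite{CLM}.

\begin{lemma}\label{lem:chain}
Let $L\geq0$. Suppose that, for all $j\in\Z$, the domain $W_j$ overlaps $W_{j+1}$ and $d_{W_j}(\partial W_{j-1},\partial W_{j+1})>L+2\kappa$. Then the $W_j$ overlap pairwise, and $d_{W_j}(\partial W_s,\partial W_t)>L$ whenever $s<j<t$.
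\end{lemma}

\begin{proof}
We claim that, for $j>s$, the multicurve $\partial W_s$ cuts $W_j$ and $d_{W_j}(\partial W_s,\partial W_{j-1})\leq\kappa$. This is clear for $j=s+1$. If it holds for $j$, then $d_{W_j}(\partial W_s,\partial W_{j+1})>\kappa$, and Lemma~\ref{lem:behrstock}(2) gives it for $j+1$. Symmetrically, for $j<t$, the multicurve $\partial W_t$ cuts $W_j$ and $d_{W_j}(\partial W_t,\partial W_{j+1})\leq\kappa$. Now apply the triangle inequality.
\end{proof}

\section{Meager conjugacy classes}\label{sec:meager}

\begin{definition}\label{def:thick}
Let $\Gamma$ be a closed subgroup of $G$. A finite-type domain $Z$ of complexity at least $2$ is \emph{active} if some element of $\Gamma\cap G_Z$ is pseudo-Anosov on $Z$. An end $x\in E'$ is \emph{thick} if, for every half $D$ around $x$, every finite-type domain in $D$ is contained in an active domain in $D$. The group $\Gamma$ is \emph{thick} if it has a thick end.
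\end{definition}

We write $F$ for the set of thick ends. It is closed, since each $D^*$ is open, and it is invariant under the normalizer $N(\Gamma)$ of $\Gamma$ in $G$. The goal of this section is the following.

\begin{theorem}\label{thm:meager}
If $\Gamma$ is thick, then every orbit of the conjugacy action of $N(\Gamma)$ on $\Gamma$ is meager in $\Gamma$.
\end{theorem}

\subsection{Examples of thick groups}

\begin{lemma}\label{lem:examples}
A closed subgroup $\Gamma$ of $G$ is thick in each of the following cases:
\begin{enumerate}
\item it contains a non-trivial power of every Dehn twist;
\item it is uncountable and normalized by all Dehn twists.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the curves $a$ and $b$ fill $Z$, then $\tau_a^r\tau_b^{-s}$ is pseudo-Anosov on $Z$ for all $r,s>0$, by Penner's construction~\cite[Section 14.1]{FM}. So all ends in $E'$ are thick.

(2) Let $T$ be a core. By the Alexander method~\cite{HMV}, a mapping class of an infinite-type surface which fixes every curve is trivial. Hence an element of $V_T$ which fixes all curves in the complementary halves of $T$ is a multitwist about $\partial T$. There are only countably many of these, whereas $\Gamma\cap V_T$ has countable index in $\Gamma$ and is uncountable. So some $f\in\Gamma\cap V_T$ moves a curve $c$ in a complementary half. The curve $c'=f(c)$ lies in the same half, and $\tau_{c'}\tau_c^{-1}=f\,(\tau_cf^{-1}\tau_c^{-1})\in\Gamma$.

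Let $T$ run through an exhaustion. By compactness of $E'$, a subsequence of the halves just found converges to an end $x\in E'$. Thus every half $D$ around $x$ contains curves $c\neq c'$ with $\tau_{c'}\tau_c^{-1}\in\Gamma$. Let $Z\subset D$ be any finite-type domain of complexity at least $2$ containing $c$ and $c'$. Dehn twists generate the pure mapping class group of the punctured surface $Z$. So the restrictions to $Z$ of elements of $\Gamma\cap G_Z$ include the normal closure of $\tau_{c'}\tau_c^{-1}$ in that group. This element has infinite order, and an infinite normal subgroup of the pure mapping class group contains a pseudo-Anosov map~\cite[Chapter 7]{Iv}. Hence $Z$ is active and $x$ is thick.
\end{proof}

\subsection{Barriers}
A \emph{filling system} for a finite-type domain $S$ is a finite set $\B$ of curves in $\overline S$ which cuts every domain that meets $S$. One obtains such a system by adding $\partial S$ to a collection of curves which fills $S$. We say that $S$ is \emph{$N$-slow} for $h\in G$ if it has a filling system $\B$ such that any two curves of $\B\cup h\B$ cross at most $N$ times. In that case $gS$ is $N$-slow for $ghg^{-1}$.

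\begin{lemma}[Barrier lemma]\label{lem:barrier}
Let $h\in G$, $k\geq1$ and $r=\max\{\rho(N),\kappa\}$. Suppose that $Z$ overlaps $h^kZ$ and
\[
d_Z(h^k\partial Z,\,h^{-k}\partial Z)>(2k+3)r.
\]
If $S$ is $N$-slow for $h$, then $h^jS\cap Z=\emptyset$ for some $j\in\Z$.
\end{lemma}

\begin{proof}
Put $P=h^k\partial Z$, $Q=h^{-k}\partial Z$ and $R=(k+1)r$. Let $\B$ witness that $S$ is slow and put $\B_j=h^j\B$. If the conclusion fails, then every $\B_j$ cuts $Z$, and $d_Z(\B_j,\B_{j+1})\leq r$ by (P1).

Fix $j$ and a curve $a\in\B_j$ which cuts $Z$. If $d_Z(a,P)\leq\kappa$, then $d_Z(\B_j,P)\leq 2r\leq R$. Otherwise, apply Lemma~\ref{lem:behrstock}(2) with $W=h^kZ$. It shows that the curve $h^{-k}a\in\B_{j-k}$ cuts $Z$ and satisfies $d_Z(h^{-k}a,Q)\leq\kappa$. Then $d_Z(\B_j,Q)\leq kr+\kappa\leq R$.

So each $\B_j$ is within $R$ of $P$ or of $Q$. Since $d_Z(P,Q)>2R+r$, the same alternative holds for all $j$. Suppose that it is $Q$; the other case is symmetric. Then every $a\in\B_j$ which cuts $Z$ has $d_Z(a,P)>\kappa$, and Lemma~\ref{lem:behrstock}(1) gives
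\[
i(a,\partial Z)<i(a,P)=i(h^{-k}a,\partial Z).
\]
The other curves of $\B_j$ do not cross $\partial Z$. Hence the non-negative integers $I_j=\sum_{a\in\B_j}i(a,\partial Z)$ satisfy $I_j<I_{j-k}$ for all $j\in\Z$, which is impossible.
\end{proof}

We now build barriers by an arbitrarily small perturbation. Let $\Gamma$ be thick, let $f_0\in\Gamma$, and let $T$ be a core. Let $D_1,\dots,D_s$ be the complementary halves of $T$ with $D_i^*\cap F\neq\emptyset$. For $h\in\Gamma$, let $\mathcal R(h)$ be the set of indices $i$ such that $D_i^*$ contains an $h$-recurrent point of $F$. Since $F$ is compact, Birkhoff's recurrence theorem shows that $\mathcal R(h)\neq\emptyset$.

\begin{lemma}\label{lem:build}
There are active domains $Z_i\subset D_i$, each containing a one-sided collar of $\partial D_i$, with the following property. For every $L\geq0$ there is a non-empty open subset $U(L)$ of $\Gamma\cap f_0V_T$ such that, for all $h\in U(L)$ and $i\in\mathcal R(h)$:
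\begin{enumerate}
\item for some $k\in\{1,\dots,s\}$, the domain $Z_i$ overlaps $h^{mk}Z_i$ for all $m\neq0$, and $d_{Z_i}(h^k\partial Z_i,h^{-k}\partial Z_i)>L$;
\item $Z_i$ meets $h^j(Z_1\cup\dots\cup Z_s)$ for every $j\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a directed graph on $\{1,\dots,s\}$, with an edge $i\to l$ when $f_0(D_i^*)\cap D_l^*\cap F\neq\emptyset$. Loops are allowed. All elements of $f_0V_T$ define the same graph.

\emph{Step 1: making the domains overlap.} Choose active domains $Z_i\subset D_i$ containing collars of $\partial D_i$, so large that $Z_l$ meets $f_0D_i$ for every edge $i\to l$. The domain $f_0D_i$ is connected and of infinite type, so it is not contained in $Z_l$ and is cut by $\partial Z_l$. For the same reason, $\partial Z_i$ cuts $D_i$. Choose an active domain $Z_i'\subset D_i$ which is cut by $\partial Z_i$, and by $f_0^{-1}\partial Z_l$ for every edge $i\to l$.

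The $Z_i'$ are disjoint, so there is $\psi\in\Gamma\cap V_T$ which preserves each of them and is pseudo-Anosov on each. By (P2), for large $m$ the multicurves $\psi^m\partial Z_i$ and $f_0^{-1}\partial Z_l$ cross for every edge $i\to l$. Fix such an $m$ and put $f=f_0\psi^m$. Then $fZ_i$ overlaps $Z_l$ for every edge $i\to l$.

\emph{Step 2: making the projections large.} Choose $\varphi\in\Gamma\cap V_T$ which preserves each $Z_i$ and is pseudo-Anosov on each. If $h=f\varphi^m$ and $e\to i\to l$ is a path, then $hZ_e=fZ_e$ and
\[
d_{Z_i}(h\partial Z_e,h^{-1}\partial Z_l)=d_{Z_i}(f\partial Z_e,\varphi^{-m}f^{-1}\partial Z_l),
\]
which tends to infinity with $m$. Let $U(L)$ consist of those $h\in\Gamma\cap f_0V_T$ such that $hZ_i$ overlaps $Z_l$ for all edges $i\to l$, and $d_{Z_i}(h\partial Z_e,h^{-1}\partial Z_l)>L+2\kappa$ for all paths $e\to i\to l$. We have just seen that $U(L)\neq\emptyset$. It is open because the conditions involve only the images of finitely many domains under $h^{\pm1}$.

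\emph{Step 3: conclusion.} Let $h\in U(L)$ and $i\in\mathcal R(h)$. The itinerary of a recurrent point of $D_i^*\cap F$ is a path which returns to $i$. So $i$ lies on a cycle of some length $k\leq s$. Let $(i_j)_{j\in\Z}$ run periodically through this cycle, with $i_0=i$. The domains $W_j=h^{-j}Z_{i_j}$ satisfy the hypotheses of Lemma~\ref{lem:chain}, and $W_{mk}=h^{-mk}Z_i$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\Gamma$ be thick, $U\subset\Gamma$ a non-empty open set and $K$ a finite-type domain. There are non-empty open sets $U_1,U_2\subset U$ with the following property. If $h_1\in U_1$, $h_2\in U_2$ and $g\in N(\Gamma)$ satisfy $gh_1g^{-1}=h_2$, then $h_2^jg(K)\cap K=\emptyset$ for some $j\in\Z$.
\end{proposition}

\begin{proof}
Choose $f_0\in U$ and a core $T\supset K$ with $\Gamma\cap f_0V_T\subset U$. Take $Z_i$ and $U(L)$ from Lemma~\ref{lem:build}, and let $Y$ be a core containing $T$ and all the $Z_i$. Put $L(N)=(2s+3)\max\{\rho(N),\kappa\}$.

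There is $N_0$ such that $T$ is $N_0$-slow for all elements of $f_0V_T$. The image of a filling system of $Y$ is a locally constant function on $\Gamma$. So there are a non-empty open set $U_1\subset U(L(N_0))$ and a number $N_1$ such that $Y$ is $N_1$-slow for all elements of $U_1$. Put $U_2=U(L(N_1))$.

Let $h_1,h_2,g$ be as in the statement, and let
\[
\mathcal G=\{h_2^jg:j\in\Z\}=\{gh_1^j:j\in\Z\}.
\]
Every element of $\mathcal G$ preserves $F$ and conjugates $h_1$ to $h_2$. Assume, for a contradiction, that $uT\cap T\neq\emptyset$ for all $u\in\mathcal G$.

Let $i\in\mathcal R(h_2)$. The domain $gY$ is $N_1$-slow for $h_2$. By Lemma~\ref{lem:barrier}, there is $u\in\mathcal G$ with $uY\cap Z_i=\emptyset$. Now $uY$ is connected and meets $T$, and $Z_i$ contains a collar of $\partial D_i$. Hence $uY\cap D_i=\emptyset$. So $u^{-1}D_i$ misses $Y$, and in particular it lies in one complementary half of $T$. Moreover, one of its ends is an $h_1$-recurrent point of $F$. Thus
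\begin{equation}\label{eq:first}
\text{for each $i\in\mathcal R(h_2)$ there are $u\in\mathcal G$ and $l\in\mathcal R(h_1)$ with } u^{-1}D_i\subset D_l\setminus Y.
\end{equation}
The domain $g^{-1}T$ is $N_0$-slow for $h_1$. The same argument, with the barriers of $h_1$, shows that
\begin{equation}\label{eq:second}
\text{for each $l\in\mathcal R(h_1)$ there are $u'\in\mathcal G$ and $i\in\mathcal R(h_2)$ with } u'D_l\subset D_i.
\end{equation}

Each product $u^{-1}u'$ is a power of $h_1$. By \eqref{eq:first} and~\eqref{eq:second}, for each $l\in\mathcal R(h_1)$ some power of $h_1$ therefore maps $D_l$ into $D_{l'}\setminus Y$, for some $l'\in\mathcal R(h_1)$. Since $\mathcal R(h_1)$ is finite and non-empty, iterating gives $l\in\mathcal R(h_1)$ and $m\in\Z$ with $h_1^mD_l\subset D_l\setminus Y$. Then $h_1^{mk}D_l\subset D_l\setminus Y$ for every $k\geq1$. As $Z_l\subset D_l\cap Y$, we obtain $h_1^{mk}Z_l\cap Z_l=\emptyset$ for every $k\geq1$. This is absurd if $m=0$, and it contradicts Lemma~\ref{lem:build}(1) if $m\neq0$.
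\end{proof}

\subsection{Proof of Theorem~\ref{thm:meager}}
Every non-empty open subset of $\Gamma$ contains a set $U'=U(0)$ as in Lemma~\ref{lem:build}. Let $Y$ be a core containing the corresponding domains $Z_i$. By Lemma~\ref{lem:build}(2), $h^jY\cap Y\neq\emptyset$ for all $h\in U'$ and $j\in\Z$.

Let $H$ be the stabilizer of $Y$ in $N(\Gamma)$. Suppose that an $H$-orbit is dense in a non-empty open set $U\subset U'$. Then it meets both sets given by Proposition~\ref{prop:key} for $U$ and $K=Y$. This yields $h_2\in U'$ and $j\in\Z$ with $h_2^jY\cap Y=\emptyset$, a contradiction. So all $H$-orbits are nowhere dense in $U'$.

Since $H$ has countable index in $N(\Gamma)$, every $N(\Gamma)$-orbit is meager in $U'$. Countably many sets of the form $U'$ have dense union in $\Gamma$, and the theorem follows. \qed

\section{Dense conjugacy classes}\label{sec:dense}

This section contains the existence results.

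\begin{theorem}\label{thm:dense}
Suppose that $|\M|\leq2$ and that $\Gamma$ is a displacing closed normal subgroup of $G$. Then $G^0$ is open and contained in $\Gamma^+$, and $G^0=G$ if and only if $|\M|=1$. Every coset of $(G^0)^n$ in $(\Gamma^+)^n$ is invariant under diagonal conjugation by $\Gamma^+$ and contains a dense $\Gamma^+$-orbit.
\end{theorem}

By Baire's theorem, a dense orbit exists as soon as any two non-empty open subsets of the coset have intersecting conjugates. This is the \emph{joint embedding property}.

\subsection{Useful lemmas}
The conclusion about $\M$ in the next lemma is known from~\cite{MR}; see~\cite[Theorem 2.4]{LV1}.

\begin{lemma}\label{lem:attract}
Let $\Gamma$ be a displacing subgroup of $G$. There are $x,y\in E'$, possibly equal, and $g_m\in\Gamma$ such that, for all halves $D$ around $x$ and $D'$ around $y$,
\[
g_m(\Sigma\setminus D')\subset D\quad\text{for all large }m.
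\]
Every minimal set contains $x$ or $y$, and $\M\subset E'$. If $|\M|\geq3$, then $\M$ is a minimal set without isolated points, and it contains both $x$ and $y$.
\end{lemma}

\begin{proof}
Let $(T_m)$ be an exhaustion by cores, and choose $g_m\in\Gamma$ with $g_mT_m\cap T_m=\emptyset$. Each of $g_mT_m$ and $g_m^{-1}T_m$ lies in a complementary half of $T_m$. Along a subsequence, these halves converge to ends $x$ and $y$ in $E'$, respectively. For large $m$ we then have $g_m\partial D'\subset D$ and $g_m^{-1}\partial D\subset D'$. The connected set $\Sigma\setminus D$ misses $g_m\partial D'$ and meets $g_mD'$, so it lies in $g_mD'$. This is the required inclusion.

In particular, $g_mz\to x$ for all ends $z\neq y$, and $g_m^{-1}z\to y$ for all ends $z\neq x$. So a minimal set contains $x$ unless it is $\{y\}$, and contains $y$ unless it is $\{x\}$. It meets the closed invariant set $E'$, hence lies in $E'$. Distinct minimal sets are disjoint, so if there is more than one, then $\M=\{x,y\}$.

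If $|\M|\geq3$, it follows that $\M$ is minimal and contains $x$ and $y$. The images under $g_m$ of two distinct points of $\M\setminus\{y\}$ both tend to $x$, so $x$ is not isolated in $\M$. By minimality, no point is.
\end{proof}

Replacing $g_m$ by $g_m^{-1}$ exchanges the roles of $x$ and $y$. Call a domain $W$ \emph{bounded} if $W^*\cap\M=\emptyset$. In the setting of Theorem~\ref{thm:dense}, cores are bounded, and the closures of finitely many bounded domains lie in a single bounded domain. The group $G^0$ is the closure of the union of the $G_W$ with $W$ bounded.

\begin{lemma}\label{lem:bounded}
In the setting of Theorem~\ref{thm:dense}, every bounded domain is moved off itself by an element of $\Gamma^+$, and $G^0\subset\Gamma^+$. If $\M=\{p,q\}$ with $p\ne q$, then $\Gamma^+$ can move any bounded domain into any half around $q$.
\end{lemma}

\begin{proof}
Take $g_m,x,y$ from Lemma~\ref{lem:attract}, and let $W$ be bounded.

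Suppose that $\M=\{p,q\}$. After passing to a subsequence, and replacing $g_m$ by $g_1g_m$ if necessary, all $g_m$ fix $p$ and $q$. Then $\{x,y\}=\{p,q\}$, and we may assume that $x=q$. So $g_mW$ eventually lies in any half around $q$, and we can choose that half disjoint from $W$.

Suppose that $\M=\{p\}$. We may assume that $x=p$. If also $y=p$, then $g_mW\cap W=\emptyset$ for large $m$. Otherwise $y$ is not maximal, so $uy\neq y$ for some $u\in G$. Choose a half $D'$ around $y$ with $uD'\cap D'=\emptyset$. For large $m$, the element $g_m^{-1}$ maps both $W$ and $u^{-1}W$ into $D'$. Hence $g_m^{-1}W$ and $ug_m^{-1}u^{-1}W$ are disjoint. So $W$ is moved off itself by $g_mug_m^{-1}u^{-1}\in\Gamma$.

Finally, let $f\in G_W$ and let $T$ be a core. Enlarge $W$ so that it contains $\overline T$, and choose $\gamma\in\Gamma$ with $\gamma W\cap W=\emptyset$. Then $f\gamma f^{-1}\gamma^{-1}$ lies in $\Gamma\cap fV_T$. As $T$ is arbitrary and $\Gamma$ is closed, $f\in\Gamma$. Hence $G^0\subset\Gamma^+$.
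\end{proof}

\subsection{An illustrative example}
Let $\Sigma$ be Jacob's ladder, the surface with two ends, both accumulated by genus. A mapping class which fixes both ends has a flux in $\Z$: the net genus that it moves across a curve separating them. Suppose that $f$ and $f'$ have the same flux. Use $f$ on a large region around one end, and a distant translate of $f'$ on a region around the other. The gap between the two regions has the same genus as the gap between their images, so the two maps can be glued. This gives joint embedding on each level set of the flux. For a general surface, we replace the genus of the gap by its homeomorphism type.

\subsection{Proof of Theorem~\ref{thm:dense}}
\textbf{Case 1}: $|\M|=1$. Let $f\in G$, let $T$ be a core, and let $A\supset\overline T$ be a bounded half. By Lemma~\ref{lem:bounded}, there is $\gamma$ such that $\gamma\overline A$ misses $\overline A\cup f\overline A$. Swap $A$ with $\gamma A$ by $\gamma$, and then swap $\gamma A$ with $fA$ by $f\gamma^{-1}$. Both swaps can be supported on a bounded half, and their product lies in $fV_T$. Hence $G^0=G=\Gamma$.

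Consequently, any two non-empty open subsets of $G^n$ contain sets $\prod_if_iV_T$ and $\prod_if_i'V_T$, where all $f_i,f_i'$ are supported on one bounded domain $W\supset\overline T$. Choose $\gamma$ with $\gamma W\cap W=\emptyset$ and put $H_i=f_i\,\gamma f_i'\gamma^{-1}$. The two factors commute. So $H_i\in f_iV_T$ and $\gamma^{-1}H_i\gamma\in f_i'V_T$, which proves joint embedding.

\textbf{Case 2}: $\M=\{p,q\}$. A \emph{cut} is a curve which separates $p$ from $q$. Write $\alpha<\beta$ if the cut $\beta$ lies in the open $q$-side of the cut $\alpha$. This is a partial order, and finitely many cuts always have strict upper and lower bounds. For $\alpha<\beta$, let $[\alpha,\beta]$ be the closed region between them. Let $\langle\alpha,\beta\rangle$ be the oriented homeomorphism type of the surface obtained by capping off its two boundary circles with discs.

Let $\mathcal S$ be the commutative semigroup generated by these types under connected sum, written additively, and let $\mathcal K$ be its Grothendieck group. For $\alpha<\beta<\gamma$ we have $\langle\alpha,\gamma\rangle=\langle\alpha,\beta\rangle+\langle\beta,\gamma\rangle$. For arbitrary cuts $\alpha,\beta$, the element
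\[
\delta(\alpha,\beta)=\langle\alpha,\gamma\rangle-\langle\beta,\gamma\rangle\in\mathcal K,\qquad\gamma>\alpha,\beta,
\]
is therefore independent of $\gamma$. The function $\delta$ is $G^+$-invariant and satisfies $\delta(\alpha,\beta)+\delta(\beta,\beta')=\delta(\alpha,\beta')$. It follows that the \emph{flux}
\[
\Phi\colon G^+\to\mathcal K,\qquad\Phi(f)=\delta(\alpha,f\alpha),
\]
is a homomorphism which does not depend on $\alpha$. Its kernel contains the stabilizer in $G^+$ of every cut. So the kernel is open and closed, and it contains $G^0$.

\emph{Claim.} Let $\alpha<\beta$ be cuts, and let $f_i,f_i'\in G^+$ satisfy $\Phi(f_i)=\Phi(f_i')$ for $i=1,\dots,n$. Then there are $t\in\Gamma^+$ and $H_i\in G^+$ such that $H_i$ agrees with $f_i$ on the $p$-side of $\beta$, and $t^{-1}H_it$ agrees with $f_i'$ on the $q$-side of $\alpha$.

\emph{Proof of claim.} Choose a cut $\gamma$ above $\beta$ and all $f_i\beta$, and a cut $\gamma'$ below $\alpha$ and all $f_i'\alpha$. Then
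\[
\Phi(f_i)=\langle\beta,\gamma\rangle-\langle f_i\beta,\gamma\rangle,\qquad\Phi(f_i')=\langle\gamma',f_i'\alpha\rangle-\langle\gamma',\alpha\rangle.
\]
By the definition of $\mathcal K$, there is $c\in\mathcal S$ such that, for all $i$,
\begin{equation}\label{eq:flux}
\langle\beta,\gamma\rangle+c+\langle\gamma',\alpha\rangle=\langle f_i\beta,\gamma\rangle+c+\langle\gamma',f_i'\alpha\rangle\quad\text{in }\mathcal S.
\end{equation}
The element $c$ is a finite sum of types of regions between cuts. By Lemma~\ref{lem:bounded}, we can place translates of these regions one after another above $\gamma$, and then choose $t\in\Gamma^+$ with $t\gamma'$ above all of them. Then $\langle\gamma,t\gamma'\rangle=c+c'$ for some $c'\in\mathcal S$. Adding $c'$ to~\eqref{eq:flux} gives
\[
\langle\beta,t\alpha\rangle=\langle f_i\beta,tf_i'\alpha\rangle\quad\text{in }\mathcal S.
\]
In a connected oriented surface, any two ordered pairs of disjoint discs differ by an orientation-preserving homeomorphism. Hence there is a homeomorphism $[\beta,t\alpha]\to[f_i\beta,tf_i'\alpha]$ which equals $f_i$ on $\beta$ and $tf_i't^{-1}$ on $t\alpha$. Extend it by $f_i$ on the $p$-side of $\beta$ and by $tf_i't^{-1}$ on the $q$-side of $t\alpha$. This defines $H_i$ and proves the claim.

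We first deduce that $\ker\Phi=G^0$. Let $\Phi(f)=0$. The claim for the pair $(f,1)$ gives $H\in\ker\Phi$ which agrees with $f$ on $[\alpha,\beta]$ and is the identity near $q$. The claim for the pair $(1,H)$ then gives an element which is the identity near $p$ and agrees with $H$ on the $q$-side of $\alpha$. This element has bounded support and agrees with $f$ on $[\alpha,\beta]$. Every core lies in some $[\alpha,\beta]$, so $f\in G^0$.

Thus $G^0$ is open, and the cosets of $(G^0)^n$ in $(\Gamma^+)^n$ are the level sets of $(\Phi,\dots,\Phi)$. They are $\Gamma^+$-invariant because $\mathcal K$ is abelian. In the claim we have $\Phi(H_i)=\Phi(f_i)$, and on $[\alpha,\beta]$ the maps $H_i$ and $t^{-1}H_it$ agree with $f_i$ and $f_i'$, respectively. This is joint embedding for each coset.

Finally, when all compact subsets are displaceable and there are exactly two maximal ends, the two closed sides of a cut are homeomorphic~\cite[Proposition 2.4]{LV2}. So some mapping class exchanges $p$ and $q$, and $G^0\neq G$. \qed

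\section{Nowhere dense and somewhere dense conjugacy classes}\label{sec:nowhere}

\subsection{Nowhere dense conjugacy classes}
The following obstructions hold for all thick groups.

\begin{theorem}\label{thm:obstruction}
Let $\Gamma$ be thick, and suppose that a conjugacy class of $\Gamma$ is dense in a non-empty open set $U\subset\Gamma$. Then:
\begin{enumerate}
\item $\Gamma$ is displacing;
\item every $f\in U$ has a fixed point in every non-empty closed $\Gamma$-invariant set $X\subset E'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U'\subset U$ be non-empty and open, and let $K$ be a finite-type domain. The class meets both sets given by Proposition~\ref{prop:key} for $U'$ and $K$. Hence
\begin{equation}\label{eq:displace}
\text{there are $h\in U'$ and $u\in\Gamma$ with $u^{-1}hu\in U'$ and $uK\cap K=\emptyset$.}
\end{equation}
This proves (1).

Suppose that $f\in U$ has no fixed point in $X$. By compactness, there is a core $T$ with $\Gamma\cap fV_T\subset U$ such that $f(X\cap D^*)\cap D^*=\emptyset$ for each complementary half $D$. In particular, $X$ contains ends of at least two complementary halves. Apply~\eqref{eq:displace} to
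\[
U'=\{h\in\Gamma\cap fV_T:h^{-1}T=f^{-1}T\}
\]
and to a core $K$ containing $T$, $fT$ and $f^{-1}T$.

The domain $uK$ lies in a complementary half $D$ of $T$, and $K$ lies in one complementary half of $uT$. Since $uX=X$, another complementary half $C$ of $uT$ has an end $z\in X$. The domain $O=uT\cup\partial C\cup C$ misses $K$, which contains $T$ and $h^{-1}T$. So both $O$ and $hO$ miss $T$. Both meet $uK$, because $O\supset uT$ and $hO\supset huT=ufT$. Hence both lie in $D$, and $z,hz\in D^*$. But $h(X\cap D^*)=f(X\cap D^*)$ is disjoint from $D^*$, a contradiction.
\end{proof}

Theorem~\ref{thm:thick} follows from Theorems~\ref{thm:meager} and~\ref{thm:obstruction}(1).

\subsection{Somewhere dense conjugacy classes}
It remains to exclude surfaces with three or more maximal ends.

\begin{lemma}\label{lem:free}
Suppose that $|\M|\geq3$ and that $\Gamma$ is a displacing closed normal subgroup of $G$. Then the elements without fixed points in $\M$ are dense in $\Gamma$.
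\end{lemma}

\begin{proof}
By Lemma~\ref{lem:attract}, $\M$ is a minimal Cantor set containing $x$ and $y$. Call a half $A$ \emph{proper} if both $A^*$ and its complement meet $\M$. Let $A$ and $B$ be proper. By minimality there are $u_1,u_2\in G$ with $u_1y\notin A^*$ and $u_2x\in B^*$. Then $u_2g_mu_1^{-1}\overline A\subset B$ for large $m$. So every proper half contains a translate of the closure of any other.

The group $\Gamma$ acts non-trivially on $\M$, so it moves some proper half off itself. By normality, for every proper half $D$ there is then $\gamma\in\Gamma$ with $\gamma D\cap D=\emptyset$. For $a,b\in G_D$, the classical commutator trick (see~\cite{An}) gives $[a,b]=[[a,\gamma],b]\in\Gamma$, where $[a,b]=aba^{-1}b^{-1}$.

Let $T$ be a core so large that each complementary half with a maximal end is proper. Let $D$ be such a half, and let $P\subsetneq\M\cap D^*$ be clopen in $\M$. Write $\Fix$ for the set of fixed points in $\M$. We claim that
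\[
\text{for every $f\in\Gamma$ there is $v\in\Gamma\cap V_T$ with }\Fix(fv)\subset\Fix(f)\setminus P.
\]
Finitely many such sets $P$ cover $\M$, so repeated use of the claim proves the lemma.

The set $P_0=P\cap fP\cap f^{-1}P$ is clopen in $\M$ and contains $\Fix(f)\cap P$. If it is empty, take $v=1$. Otherwise choose a half $A_0$ with $\overline{A_0}\subset D$ and $A_0^*\cap\M=P_0$. The set $O=(\M\cap D^*)\setminus P$ is infinite, so it contains distinct points $z_1,z_2$ with $fz_2\neq z_1$. Place translates $A_1,A_2$ of $A_0$ in small halves around $z_1,z_2$. We can arrange that $A_0,A_1,A_2$ have disjoint closures in $D$, that the maximal ends of $A_1$ and $A_2$ lie in $O$, and that $f(A_2^*)\cap A_1^*=\emptyset$.

A commutator $v$ of two swaps in $G_D$ maps $A_0^*$ to $A_1^*$, $A_1^*$ to $A_2^*$ and $A_2^*$ to $A_0^*$, and fixes all other ends. It belongs to $\Gamma\cap V_T$. Let $z\in\M$.
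\begin{itemize}
\item If $z\in A_0^*$, then $fvz\in fO$. This set misses $P_0$, because $P_0\subset fP$.
\item If $z\in A_1^*$, then $fvz\in f(A_2^*)$, which misses $A_1^*$.
\item If $z\in A_2^*$, then $z\in O$, whereas $fvz\in fP_0\subset P$.
\end{itemize}
For all other $z$ we have $fvz=fz$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:closures}]
By Lemma~\ref{lem:examples}, $\Gamma$ is thick. A diagonal class lies in the product of a conjugacy class with $\Gamma^{n-1}$, so Theorem~\ref{thm:meager} gives Theorem~\ref{thm:main}(1).

Suppose that the diagonal class of $(f_1,\dots,f_n)$ is somewhere dense. Then so is the conjugacy class of each $f_i$, and $\Gamma$ is displacing by Theorem~\ref{thm:obstruction}(1). If $|\M|\geq3$, then Lemma~\ref{lem:free} contradicts Theorem~\ref{thm:obstruction}(2) for $X=\M$. So $|\M|\leq2$. The converse is part of Theorem~\ref{thm:dense}, and this proves Theorem~\ref{thm:main}(2).

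By Theorem~\ref{thm:obstruction}(2), each $f_i$ fixes a maximal end, so $f_i\in\Gamma^+$. The diagonal class is the union of at most two $\Gamma^+$-orbits. These are conjugate to each other, so each is somewhere dense. The closure of such an orbit is an invariant subset of a coset $C$ of $(G^0)^n$, and it has non-empty interior. It therefore meets a dense orbit of $C$ and equals $C$. Together with Theorem~\ref{thm:dense}, this proves Theorem~\ref{thm:closures}.

Finally, a dense conjugacy class of $\Gamma$ meets the open normal subgroup $G^0$, hence lies in it, and so $\Gamma=G^0$. Conversely, if $\Gamma=G^0$ and the conditions in (2) hold, then Theorem~\ref{thm:dense} gives a dense diagonal class. This proves Theorem~\ref{thm:main}(3).
\end{proof}

\section{Subgroups with ample generics and open questions}\label{sec:ample}

Theorem~\ref{thm:ample} follows at once from the next two propositions.

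\begin{proposition}\label{prop:ordered}
The group $\Aut(\Q,<)$, with the permutation topology, has an uncountable closed subgroup with ample generics.
\end{proposition}

\begin{proposition}\label{prop:embed}
For every infinite-type surface $\Sigma$, the group $\Aut(\Q,<)$ is topologically isomorphic to a closed subgroup of $\Map(\Sigma)$ which contains no non-trivial compactly supported class.
\end{proposition}

\subsection{An ordered structure with ample generics}
We apply the method of Hodges, Hodkinson, Lascar and Shelah~\cite{HHLS} to an infinite unitriangular group.

A \emph{flagged space} is a $\Q$-vector space $A$ with a \emph{leading term} function $\lt$ on $A\setminus\{0\}$ of the following form. There is a basis $(a_d)_{d\in\Delta(A)}$, with $\Delta(A)\subset\Q$, such that $\lt(\sum_e\lambda_ea_e)=(d,\lambda_d)$, where $d$ is the largest index with $\lambda_d\neq0$. We call $d$ the \emph{degree} of the vector and call such a basis \emph{adapted}. An \emph{embedding} is an injective linear map preserving $\lt$. A linear map is an embedding as soon as it preserves the leading terms of an adapted basis. In finite dimension, Gaussian elimination shows that subspaces are flagged and that an adapted basis of a subspace extends to one of the whole space.

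Let $\VV$ be the flagged space with adapted basis $(e_d)_{d\in\Q}$, and let $\UU$ be its automorphism group. For finite $\Delta\subset\Q$, let $\VV_\Delta$ be the span of the $e_d$ with $d\in\Delta$. We need two extension properties.
\begin{itemize}
\item[(E1)] If $A\subset C$ are finite-dimensional flagged spaces, then every embedding $A\to\VV$ extends to $C$. Indeed, extend an adapted basis and send the new vector of degree $d$ to $e_d$.
\item[(E2)] If $A\subset\VV_\Delta$, then every embedding $A\to\VV_\Delta$ extends to an element of $\UU$ preserving $\VV_\Delta$. Indeed, the construction in (E1) gives an automorphism of $\VV_\Delta$, and we fix the remaining $e_d$.
\end{itemize}
Fix $n\geq1$. A \emph{module} is a flagged space with $n$ distinguished automorphisms. Embeddings of modules are required to commute with these.

\begin{lemma}\label{lem:amalgam}
Let $A$ be a common submodule of two finite-dimensional modules $B$ and $C$. Then $B$ and $C$ embed in a finite-dimensional module by maps which agree on $A$.
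\end{lemma}

\begin{proof}
Let $W=B\oplus_AC$ be the pushout of vector spaces, with the $n$ induced linear automorphisms. Extend an adapted basis $(a_d)$ of $A$ by vectors $b_d$ to an adapted basis of $B$, and by vectors $c_d$ to an adapted basis of $C$. Together these vectors form a basis of $W$.

Put $\Delta=\Delta(B)\cup\Delta(C)$, and choose a rational $\varepsilon>0$ smaller than all distances between distinct points of $\Delta$. Whenever both $b_d$ and $c_d$ exist, replace $c_d$ in the basis by $c_d-b_d$ and give this vector degree $d-\varepsilon$. All other basis vectors keep their degrees. The degrees are now distinct, so $W$ is a flagged space. Each of $a_d,b_d,c_d$ has leading term $(d,1)$ in $W$, so $B$ and $C$ embed.

Let $g$ be one of the $n$ linear automorphisms. If $w$ is one of $a_d,b_d,c_d$, then $gw-w$ is a combination of vectors $a_e,b_e,c_e$ with $e<d$, and hence with $e<d-\varepsilon$. By linearity the same holds for $w=c_d-b_d$. So $g$ preserves the leading terms of the new basis, and $W$ is a module.
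\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ordered}]
Call a vector positive if its leading coefficient is positive. This makes $\VV$ a countable dense linear order without endpoints, and $\UU$ is a closed subgroup of $\Aut(\VV,<)\cong\Aut(\Q,<)$. It is uncountable, since we may choose independently for each $m\in\Z$ whether to add $e_{2m}$ to $e_{2m+1}$.

Each $\bar g\in\UU^n$ makes $\VV$ into a module. Consider the following conditions on $\bar g$.
\begin{itemize}
\item[(G1)] Every finite subset of $\VV$ lies in a finite-dimensional submodule.
\item[(G2)] If $A$ is a finite-dimensional submodule and $C\supset A$ is an abstract finite-dimensional module, then the inclusion of $A$ extends to a module embedding $C\to\VV$.
\end{itemize}
For a fixed finite subset, (G1) is an open condition, and it is dense by (E2).

For (G2), fix a subspace $A$, a module structure on it, and an extension $C$. Up to isomorphism over $A$, there are countably many choices. Consider the set of tuples which either do not induce this structure on $A$ or admit the required embedding. This set is open. To see that it is dense, let $\bar g$ induce the given structure and let $A'\supset A$ be finite-dimensional. By (E2), without changing $\bar g$ on $A'$, we may assume that $A'$ lies in a finite-dimensional submodule $B$. Amalgamate $B$ and $C$ over $A$ by Lemma~\ref{lem:amalgam}. By (E1), the result embeds in $\VV$ as a flagged space, by a map which is the identity on $B$. By (E2), its $n$ automorphisms extend to elements of $\UU$. The new tuple agrees with $\bar g$ on $A'$ and admits the required embedding.

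So the tuples satisfying (G1) and (G2) form a comeager set. Let $\bar g$ and $\bar g'$ be two of them. By (G1) for $\bar g$ and (G2) for $\bar g'$, any isomorphism between finite-dimensional submodules of $(\VV,\bar g)$ and $(\VV,\bar g')$ extends to one whose domain contains a given vector. The same holds for the range. Starting with the zero submodules and going back and forth, we obtain an element of $\UU$ which conjugates $\bar g$ to $\bar g'$.
\end{proof}

\begin{remark}
Add to $(\VV,<)$ one relation for each $\UU$-orbit of finite tuples. The result is an ordered ultrahomogeneous relational structure with automorphism group $\UU$. This is the Fra\"iss\'e limit mentioned in the introduction.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:embed}}
Calegari and Chen~\cite{CC} used actions on the circle to embed countable circularly orderable groups in the mapping class group of the plane minus a Cantor set. The construction below is in a similar spirit.

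Let $C\subset[0,1]$ be the middle-thirds Cantor set. Index its bounded gaps as $I_r$, $r\in\Q$, preserving the order. Each $g\in\Aut(\Q,<)$ determines an increasing homeomorphism $\hat g$ of $\R$ which maps $I_r$ affinely onto $I_{g(r)}$ and is the identity outside $[0,1]$. If $g$ fixes $r$, then $\hat g$ is the identity on $I_r$. Hence $g\mapsto\hat g$ is a continuous homomorphism for the uniform topology.

The open set $\R^2\setminus(C\times[0,\infty))$ is connected and simply connected, so it is homeomorphic to the plane. By the Schoenflies theorem, its subset $\Omega$ of points $(s,t)$ with $s\geq-1$ is homeomorphic to a closed half-plane. Let $g$ act on $\Omega$ by $(s,t)\mapsto(\hat g(s),t)$. This action is trivial near $\partial\Omega$. It permutes affinely the rectangles $J_r\times[1,2]$, where $J_r$ is the closed middle third of $I_r$. These rectangles are locally finite in $\Omega$, since in $\R^2$ they accumulate only on $C\times[1,2]$.

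We now choose a surface $P$ with one boundary circle and an end $x$ of $\Sigma$.
\begin{itemize}
\item If $\Sigma$ has infinite genus, $P$ is a one-holed torus and $x$ is accumulated by genus.
\item If $\Sigma$ has finite genus and infinitely many punctures, $P$ is a once-punctured disc and $x$ is a limit of punctures.
\item Otherwise $E'$ is a Cantor set. Then $P$ is a disc minus a Cantor set, and $x$ is any point of $E'$.
\end{itemize}
Replace each rectangle by a copy $P_r$ of $P$, glued using the affine parametrization of the rectangle. We obtain a surface $\Pi$ with a continuous action of $\Aut(\Q,<)$, in which $g$ maps $P_r$ to $P_{g(r)}$ by the identity of $P$.

By the choice of $x$, there are nested halves shrinking to $x$ with a copy of $P$ between any two consecutive boundary curves. Join consecutive copies by a locally finite family of disjoint arcs, and take a closed regular neighbourhood of the resulting chain. It is a closed half-plane in which an infinite, locally finite family of disjoint interior discs has been replaced by copies of $P$. Any two such families of discs differ by a homeomorphism of the half-plane, as one sees by exhausting it with half-discs that contain one more disc at each step. So the neighbourhood is a closed copy of $\Pi$ in $\Sigma$. Extending the action by the identity gives a continuous homomorphism $\iota\colon\Aut(\Q,<)\to\Map(\Sigma)$.

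Let $\mu_r$ be the puncture of $P_r$ in the second case, and the isotopy class of $\partial P_r$ in the other cases. The $\mu_r$ are distinct, they have open stabilizers in $\Map(\Sigma)$, and $\iota(g)\mu_r=\mu_{g(r)}$. Hence $\iota$ is a homeomorphism onto its image. The image is Polish in the induced topology, and therefore closed. Finally, a compactly supported class fixes all but finitely many $\mu_r$, whereas every $g\neq1$ moves infinitely many rationals. \qed

\subsection{Questions}
Thickness cannot simply be dropped from Theorem~\ref{thm:thick}, but we do not know how far it can be weakened.

\begin{question}
Let $\Gamma$ be an uncountable closed subgroup of $\Map(\Sigma)$ in which the compactly supported elements are dense. Must its conjugacy classes be meager?
\end{question}

The conditions in Theorem~\ref{thm:main} do not depend on $n$.

\begin{question}
Is there a thick group $\Gamma$ with a dense conjugacy class such that $\Gamma^2$ has no dense diagonal class?
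\end{question}

\begin{thebibliography}{99}
\bibitem{An} R.~D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. 80 (1958).
\bibitem{APV} J. Aramayona, P. Patel and N.~G. Vlamis, \emph{The first integral cohomology of pure mapping class groups}, Int. Math. Res. Not. (2020).
\bibitem{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).
\bibitem{CC} D. Calegari and L. Chen, \emph{Big mapping class groups and rigidity of the simple circle}, Ergodic Theory Dynam. Systems 41 (2021).
\bibitem{CLM} M. Clay, C. Leininger and J. Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012).
\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{H} J. Hern\'andez Hern\'andez, M. Hru\v{s}\'ak, I. Morales, A. Randecker, M. Sedano and F. Valdez, \emph{Conjugacy classes of big mapping class groups}, J. London Math. Soc. 106 (2022); arXiv:2105.11282.
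\bibitem{HMV} J. Hern\'andez Hern\'andez, I. Morales and F. Valdez, \emph{The Alexander method for infinite-type surfaces}, Michigan Math. J. 68 (2019).
\bibitem{HHLS} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. 48 (1993).
\bibitem{HQR} C. Horbez, Y. Qing and K. Rafi, \emph{Big mapping class groups with hyperbolic actions: classification and applications}, arXiv:2005.00428.
\bibitem{Iv} N.~V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.
\bibitem{KR} A.~S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. 94 (2007).
\bibitem{KM} A. Kwiatkowska and M. Malicki, \emph{Ordered structures and large conjugacy classes}, arXiv:1903.00936.
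\bibitem{LV1} J. Lanier and N.~G. Vlamis, \emph{Mapping class groups with the Rokhlin property}, Math. Z. 302 (2022); arXiv:2105.11280.
\bibitem{LV2} J. Lanier and N.~G. Vlamis, \emph{Homeomorphism groups of 2-manifolds with the virtual Rokhlin property}, arXiv:2308.13138.
\bibitem{Ma} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010).
\bibitem{MR} K. Mann and K. Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. 27 (2023).
\bibitem{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999).
\bibitem{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000).
\bibitem{Sl} K. Slutsky, \emph{Non-genericity phenomenon in some ordered Fra\"iss\'e classes}, arXiv:1010.0462.
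\bibitem{Tr} J.~K. Truss, \emph{Generic automorphisms of homogeneous structures}, Proc. London Math. Soc. 65 (1992).
\end{thebibliography}

\end{document}
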